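\documentclass[runningheads,a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\spnewtheorem{proc}[theorem]{Procedure}{\bfseries}{\rmfamily}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\nt}{\mathbf{not}\;}
\newcommand{\la}{\leftarrow}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\up}{^{\uparrow}}

\begin{document}

\title{Synthesizing Logic Programs with Hidden Predicates: Beth Definability
under Uniform and Strong Equivalence via Expressive Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Synthesizing Logic Programs with Hidden Predicates}
\institute{}
\maketitle

\begin{abstract}
We prove a projective Beth theorem for answer set programs with hidden
predicates, under uniform, ordinary and strong equivalence. Given programs
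$P,Q$ and a vocabulary $V$, the task is to find $R$ with visible predicates in
$V$ such that $P\cup R$ is equivalent to $P\cup Q$. If the visible predicates
of $P$ determine its hidden ones, we compute one program that is a solution
whenever any solution exists. This holds for the finite answer sets of safe
disjunctive programs with function symbols. It also holds for function-free
programs on finite structures if $P$ is normal, and the construction then
takes polynomial time. The basis is a form of Fagin's theorem that is valid
under strong equivalence. The restrictions on $P$ cannot simply be dropped.
With function symbols, the Beth property then fails. Without them, it holds if
and only if $\mathrm{coNP}\subseteq\mathrm{NP/poly}$ and $\Sigma^p_2=\Pi^p_2$,
and the least extension of answer set programming that has it is given by full
second-order logic.
\end{abstract}

\section{Introduction}

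In answer set programming a problem is described by rules, and its solutions
are read off from their answer sets, or stable models~\cite{gl}. Whether one
program may replace another depends on what will be added later. Two programs
are \emph{strongly equivalent}~\cite{lpv} if their answer sets agree after
adding any rules, \emph{uniformly equivalent}~\cite{ef} if they agree after
adding any facts, and \emph{ordinarily equivalent} if they agree with nothing
added. Uniform equivalence fits the usual way of working, where a fixed
encoding is run on varying input. Moreover, most encodings have auxiliary
predicates. These should be \emph{hidden}: inaccessible to added rules and
ignored when answer sets are compared.

Heuer and Wernhard~\cite{hw} moved from verifying equivalence to synthesis.
For a background program $P$, a program $Q$ and a set $V$ of predicates, they
ask for a program $R$ over $V$ that can replace $Q$ in the presence of $P$.
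They solve this with Craig interpolation for strong equivalence without hidden
predicates. They leave uniform equivalence and hidden predicates open, and
suggest completion as a possible approach for restricted classes of programs.
The obstacle is that both features bring in reachability, which first-order
logic cannot express.

We settle this question for finite answer sets. We formulate \emph{implicit
definability}, a condition saying that stability in $P\cup Q$ depends only on
what can be seen through $V$. From $P,Q,V$ we then compute, without proof
search, a program $R$ with hidden predicates that is a solution exactly if this
condition holds. No tightness assumption is needed, and built-in predicates
are allowed. Synthesis thereby reduces to a single verification problem.

The main tool is an exact description of what a program with hidden predicates
can do in combination with arbitrary other rules, including rules that recurse
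through its visible predicates. It allows us to design $R$ semantically and
then compile it. It also shows where synthesis stops being possible. The table
states whether implicit definability always yields a program. Its entries hold
for each of the three equivalences. \emph{Determined} backgrounds include
those without hidden predicates and those whose hidden predicates have
stratified definitions, and $(*)$ stands for
``$\mathrm{coNP}\subseteq\mathrm{NP/poly}$ and $\Sigma^p_2=\Pi^p_2$''.

\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
Background $P$ & Finite structures & Function symbols\\\midrule
Determined and normal & yes, in polynomial time & yes\\
Determined & iff $(*)$ & yes\\
Arbitrary & iff $(*)$ & no
\end{tabular}
\end{center}

\noindent
Already in the first row, $R$ needs hidden predicates for uniform equivalence
and, on finite structures, disjunction for strong equivalence.

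\textit{Structure of the Paper.} Section~\ref{sec-bg} fixes notation and a
compositional semantics for hidden predicates. Section~\ref{sec-main} proves
expressive completeness and the definability theorem, and
Sect.~\ref{sec-limits} establishes their limits. Related work and remaining
questions follow in Sect.~\ref{sec-concl}.

\section{Background}\label{sec-bg}

\subsection{Notation}

A \emph{structure} $\A$ with nonempty universe $D$ interprets a finite
signature of function symbols and \emph{built-in} predicates, which include
equality. Otherwise \emph{predicate} means a predicate that is not built-in,
and a \emph{vocabulary} is a finite set of these. An \emph{interpretation} over
a vocabulary $U$ is a \emph{finite} set of atoms $p(\bar d)$ with $p\in U$ and
$\bar d$ from $D$. We write $X_V$ for the part of $X$ with predicates in $V$.

A \emph{program} is a finite set of rules
\[A_1;\ldots;A_k;\nt A_{k+1};\ldots;\nt A_l\la
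  A_{l+1},\ldots,A_m,\nt A_{m+1},\ldots,\nt A_n,\]
whose bodies may also contain built-in literals. It is \emph{normal} if always
$k\le1$. We abbreviate the head $A;\nt A$ by $\{A\}$, and allow $\nt\nt A$ in
the body as another way to write $\nt A$ in the head. The \emph{reduct} $P^Y$
consists of the rules $A_1;\ldots;A_k\la A_{l+1},\ldots,A_m$ for all ground
instances over $D$ with true built-in literals, $A_{k+1},\ldots,A_l\in Y$ and
$A_{m+1},\ldots,A_n\notin Y$. An \emph{answer set} is an interpretation $Y$
that is a minimal model of $P^Y$. Thus only finite answer sets are considered.
We work in two settings.
\begin{itemize}
\item In the \emph{finite setting}, the only function symbols are constants
  and $\A$ ranges over finite structures. A synthesized program must not
  depend on $\A$.
\item In the \emph{term setting}, $\A$ is a fixed infinite Herbrand structure
  with decidable built-ins. All programs, given or synthesized, are
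  \emph{safe}: each variable of a rule occurs in $A_{l+1},\ldots,A_m$. Hence
  $X\models P^Y$ is decidable.
\end{itemize}

A \emph{module over $U$} is a program in which some predicates are declared
\emph{hidden}, while the others are in $U$. It is \emph{plain} if none is
hidden. In unions, hidden predicates are renamed apart from all other
predicates. $\AS(M)$ is the set of answer sets of $M$ with hidden atoms
deleted.

A \emph{context} is a finite ground plain module over $U$. For a class $\CC$
of contexts, $M$ and $N$ are \emph{$\CC$-equivalent} if
$\AS(M\cup C)=\AS(N\cup C)$ for all $C\in\CC$. The class of all contexts gives
\emph{strong} equivalence. The sets of facts over $I\subseteq U$ give
\emph{$I$-uniform} equivalence, called \emph{uniform} if $I=U$ and
\emph{ordinary} if $I=\emptyset$.

\subsection{Equivalence with Hidden Predicates}

The following semantics adapts known propositional
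characterizations~\cite{etw,forks}. A module is described by the subsets of a
candidate answer set that it fails to refute. There is one such collection for
each way of choosing the hidden atoms.

\begin{definition}
A \emph{profile at $Y$} is a set $S$ with $Y\in S\subseteq 2^Y$. A
\emph{behavior} $M$ over $U$ assigns to each interpretation $Y$ over $U$ a
possibly empty set $M(Y)$ of profiles at $Y$. We put
$\AS(M)=\{Y\mid\{Y\}\in M(Y)\}$ and define three operations.
\begin{enumerate}
\item \emph{Lifting} from $V\subseteq U$ to $U$ gives at $Y$ the profiles
  $T\up=\{X\subseteq Y\mid X_V\in T\}$ for $T\in M(Y_V)$. It is applied
  tacitly.
\item The \emph{composition}, written $M\cup N$, has at $Y$ the profiles
  $S\cap T$ for $S\in M(Y)$ and $T\in N(Y)$.
\item \emph{Hiding} the predicates outside $V$ gives at $Y_V$ the profile
  $S_V=\{X_V\mid X\in S\}$ for each $Y$ and each $S\in M(Y)$ in which $Y$ is
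  the only member with $V$-part $Y_V$.
\end{enumerate}
We write $M\sqsubseteq N$ if, at each $Y$, every profile of $M$ includes a
profile of $N$.
\end{definition}

All three operations preserve $\sqsubseteq$. A plain module $M$ has at $Y$ the
single profile $\{X\subseteq Y\mid X\models M^Y\}$ if $Y\models M^Y$, and none
otherwise. The behavior of any other module is obtained by hiding. Explicitly,
call a finite set $H$ of hidden atoms a \emph{witness at $Y$} if $Y\cup H$ is
an answer set of $M$ together with the facts $Y$. The profiles at $Y$ are the
sets
\begin{equation}\label{eq-profile}
S_H=\{X\subseteq Y\mid X\cup Z\models M^{Y\cup H}\text{ for some }
Z\subseteq H\}
\end{equation}
for witnesses $H$. We denote a module and its behavior by the same letter.

\begin{proposition}\label{prop-sem}
(i) The two meanings of $\AS$ agree for modules, as do the two meanings of
$\cup$. (ii) Every profile at $Y$ is the profile at $Y$ of some context.
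(iii) $M\sqsubseteq N$ iff $\AS(M\cup C)\subseteq\AS(N\cup C)$ for all
contexts $C$.
\end{proposition}
\begin{proof}
(i) $Y\cup H$ is an answer set iff $H$ is a witness and $S_H=\{Y\}$. Since the
hidden predicates of two modules are disjoint, the witnesses of their union
are the unions $H\cup H'$ of their witnesses, and
$S_{H\cup H'}=S_H\cap S_{H'}$.
(ii) For each $X\subseteq Y$ outside the profile take the rule with body $X$
and head $Y\setminus X$.
(iii) If $S'\subseteq S$ and $K$ are profiles at $Y$, then $S\cap K=\{Y\}$
implies $S'\cap K=\{Y\}$. Conversely, for $S\in M(Y)$ use a context with
profile $(2^Y\setminus S)\cup\{Y\}$. \qed
\end{proof}

So strong equivalence is $\sqsubseteq$ in both directions. In particular, it
extends to added rules with variables or further predicates.

A module is \emph{determined} on $\A$ if it has at most one profile at each
$Y$. This holds if witnesses are unique, a condition in the spirit of ``enough
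visible atoms''~\cite{jo}. Examples are plain modules and modules whose hidden
predicates are defined by stratified rules with a single atom as head.

\subsection{Second-Order Logic and Complexity}

A $\Sigma^1_k$ ($\Pi^1_k$) formula has $k$ alternating blocks of relation
quantifiers, starting with $\exists$ ($\forall$), before a first-order part.
By the theorems of Fagin~\cite{fagin} and Stockmeyer~\cite{stock}, for
$k\geq1$ an isomorphism-invariant property of finite structures is
$\Sigma^1_k$-definable iff it is in $\Sigma^p_k$. The formula can be computed
from a machine and its time bound.

We also use the bound of Razborov and of Alon and Boppana~\cite{razb,ab}: for
$k=\lfloor n^{1/4}\rfloor$, a monotone circuit on $n$-vertex graphs that accepts
all $k$-cliques and rejects all $(k-1)$-colorable graphs has size
$2^{\Omega(\sqrt k)}$.

\section{Expressive Completeness and Beth Definability for Programs with Hidden
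Predicates}\label{sec-main}

We first determine which behaviors are those of modules. Then we solve the
synthesis problem among all behaviors. The definability theorem follows by
showing that this solution belongs to a module.

\subsection{Extracting Modules from Specifications of Behaviors}

We identify interpretations with tuples of relations.

\begin{definition}
A \emph{specification} over $V$ is a pair of second-order formulas
$\alpha(Y,W)$ and $\sigma(Y,W,X)$, where $Y$ and $X$ are copies of $V$ and $W$
is a tuple of further relation variables. On a finite structure it defines the
behavior that has at $Y$ the profile
\[\{Y\}\cup\{X\subsetneq Y\mid\sigma(Y,W,X)\}\]
for each $W$ with $\alpha(Y,W)$. It has \emph{level $k$} if $\alpha$ is
$\Pi^1_k$ and $\sigma$ is $\Sigma^1_k$.
\end{definition}

At level~1, names of profiles are thus recognizable in coNP and membership in a
named profile is in NP. It is convenient to merge the two formulas into
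\begin{equation}\label{eq-beta}
\beta(Y,W,X)\;=\;(X=Y\land\lnot\alpha)\lor(X\subsetneq Y\land\sigma),
\end{equation}
which at level $k$ can be written as a $\Sigma^1_k$ formula.

\begin{theorem}[Expressive Completeness]\label{thm-fagin}
(i) In the finite setting, modules and specifications of level~1 define the
same behaviors. Translations in both directions are independent of $\A$ and
take polynomial time.
(ii) In the term setting, a behavior $M$ is that of a module iff
$\{(Y,S)\mid S\in M(Y)\}$ is recursively enumerable. The module can be computed
from an enumerating machine.
\end{theorem}
\begin{proof}
(i) Being a witness is a $\Pi^1_1$ property, and (\ref{eq-profile}) is
$\Sigma^1_1$. The converse is provided by Procedure~\ref{proc} and
Proposition~\ref{prop-proc} below.

(ii) Witnesses are decidable and $S_H$ is computable, which gives one
direction. For the other, let a machine enumerate the pairs. Call
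$D_0\subseteq D$ \emph{admissible} if it is finite, contains the constants and
is closed under subterms. Let $\A|D_0$ be the restriction of $\A$ to $D_0$,
with functions of positive arity replaced by their graphs. Take $W$ unary and
run the machine for $|D_0|$ steps. Let $\alpha$ say that output number $|W|+1$
has appeared and is of the form $(Y,S)$, and let $\sigma$ say that in addition
$X\in S$. Terms in the output are compared with elements by evaluating them in
the graphs. Both properties are therefore isomorphism-invariant and decidable
in polynomial time, and Fagin's theorem yields a specification of level~1. On
each $\A|D_0$ it defines only profiles of $M$, and it defines any given one if
$D_0$ is large enough. Now apply Proposition~\ref{prop-proc}. \qed
\end{proof}

In the finite setting we call only $D$ itself admissible. The procedure uses
the saturation technique of Eiter and Gottlob~\cite{eg}, with the visible atoms
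taking part in the saturation.

\begin{proc}[Compiling a Specification]\label{proc}

\smallskip\noindent\textsc{Input:} A specification of level~1 over $V$.

\smallskip\noindent\textsc{Method:}
\begin{enumerate}
\item Write $\beta$ as $\exists Z\,\psi$ with $\psi$ first-order and in
  negation normal form. As in~\cite{egg}, turn $\psi$ into universally
  quantified clauses by enlarging $Z$ and using the predicates
  $\f{first},\f{last},\f{succ}$ of a finite linear order. For each subformula
  $\chi(\bar x)$ add $z_\chi$ to $Z$, with clauses saying that $z_\chi$ implies
  $\chi$, expressed through the immediate subformulas. Add the unit clause
  $z_\psi$. The only nontrivial case is $\chi=\exists y\,\chi'$, where we add
  one more predicate $u$ and the clauses
  \begin{gather*}
  z_\chi(\bar x)\land\f{last}(y)\to u(\bar x,y),\qquad
  u(\bar x,y)\land\f{first}(y)\to z_{\chi'}(\bar x,y),\\
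  u(\bar x,y')\land\f{succ}(y,y')\to u(\bar x,y)\lor z_{\chi'}(\bar x,y').
  \end{gather*}
\item Form a program $G$ that guesses an admissible set $\f{dom}$, a linear
  order on it and relations $W$ on it. In the finite setting take the rule
  $\f{dom}(x)$. In the term setting take $\f{dom}(c)$ for all constants and
  $\{\f{dom}(f(x_1,\ldots,x_r))\}\la\f{dom}(x_1),\ldots,\f{dom}(x_r)$ for all
  other function symbols. Add choice rules over $\f{dom}$ for the order and
  $W$, the order axioms as constraints, and stratified definitions of
  $\f{first},\f{last},\f{succ}$.
\item Call a literal of a clause \emph{open} if its predicate belongs to $X$ or
  $Z$, and \emph{fixed} otherwise. Turn each clause into a rule, reading both
  copies of $p\in V$ as $p$. The head consists of a new atom $\f{sat}$ and the
  positive open literals. The body contains the atoms of the negative open
  literals, the complements of the built-in literals, and $\nt A$ or
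  $\nt\nt A$ for each other fixed literal $A$ or $\lnot A$, respectively. For
  all $z\in Z$ and $p\in V$ add
  \[\la\nt\f{sat}.\qquad z(\bar x)\la\f{sat}.\qquad\{p(\bar x)\}\la\f{sat}.\]
  Guard every variable $x$ in the rules of this step by a body atom
  $\f{dom}(x)$.
\item Add $\la p(\bar x),\nt\f{dom}(x_i)$ for each $p\in V$ and argument
  position $i$.
\end{enumerate}
\noindent\textsc{Output:} The module $M$ consisting of all these rules, with
the predicates outside $V$ hidden.
\end{proc}

\begin{proposition}\label{prop-proc}
Procedure~\ref{proc} takes polynomial time. The profiles of $M$ at $Y$ are
those that the specification defines at $Y$ on $\A|D_0$, where $D_0$ ranges over
the admissible sets containing all arguments of atoms in $Y$.
\end{proposition}
\begin{proof}
The time bound is clear from the steps. Let $H$ be a witness at $Y$. The rules
of $G$ form a separate program whose predicates occur in no other positive
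head. By minimality, the part $H_0$ of $H$ with these predicates is an answer
set of $G$. It fixes $D_0$, an order and $W$. By step~4, $Y$ lies over $D_0$.
By step~3 and minimality, $H$ consists of $H_0$, $\f{sat}$ and all $Z$-atoms
over $D_0$.

For any $H$ of this form, with $Y$ over $D_0$, the set $Y\cup H$ is a model of
$M^{Y\cup H}$. Consider $X\subseteq Y$ and $H'\subseteq H$. If $X\cup H'$ is a
model of this reduct, then $H_0\subseteq H'$. If it also contains $\f{sat}$,
the displayed rules force $X\cup H'=Y\cup H$. The reduct retains exactly those
instances of clause rules whose fixed literals are all false. So if
$H_0\subseteq H'$ and $\f{sat}\notin H'$, then $X\cup H'$ is a model iff $X$
and the $Z$-part of $H'$ satisfy the clauses.

Hence a model with visible part $X$ strictly below $Y\cup H$ exists iff
$\beta(Y,W,X)$. By (\ref{eq-beta}), $H$ is a witness iff $\alpha(Y,W)$, and then
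$S_H$ is the specified profile. \qed
\end{proof}

\begin{example}
For any first-order sentence $F$, let $\alpha$ say that $Y$ satisfies $F$ and
let $\sigma$ say that $(X,Y)$ satisfies $F$ in the logic of here-and-there. We
obtain in polynomial time a module that can replace $F$, read under the stable
model semantics~\cite{fll}, in every context on finite structures. Likewise,
any aggregate can be compiled away, even inside recursion, as long as
here-and-there satisfaction of its rules is decidable in polynomial time.
\end{example}

\subsection{Implicit Definability and Canonical Solutions}

Fix a structure, modules $P,Q$ over $U$, a vocabulary $V\subseteq U$ and a class
$\CC$ of contexts. A \emph{solution} is a behavior $R$ over $V$ such that
$P\cup R$ and $P\cup Q$ are $\CC$-equivalent. It need not be computable or have
a finite description.

In this subsection $P$ is determined. A \emph{situation} is a pair $(Y,C)$ with
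$C\in\CC$ such that $P\cup C$ has a profile $S$ at $Y$, necessarily unique. It
is \emph{positive} if $Y\in\AS(P\cup Q\cup C)$. Its \emph{trace} is
\[\tr(Y,C)=\{X_V\mid X\in S,\ X\neq Y\}.\]
The trace collects the counterexamples to the stability of $Y$ that remain to
be refuted, as seen through $V$. By the definition of composition, for every
behavior $R$ over $V$ and $C\in\CC$,
\begin{equation}\label{eq-trace}
\begin{array}{ll}
Y\in\AS(P\cup R\cup C)\ \text{ iff } & (Y,C)\text{ is a situation and}\\
 & T\cap\tr(Y,C)=\emptyset\text{ for some }T\in R(Y_V).
\end{array}
\end{equation}

\begin{definition}
$Q$ is \emph{implicitly definable} in $V$ within $P$, with respect to $\CC$,
if for every positive situation $(Y,C)$ we have $Y_V\notin\tr(Y,C)$, and every
situation $(Y',C')$ with $Y'_V=Y_V$ and $\tr(Y',C')\subseteq\tr(Y,C)$ is
positive.
\end{definition}

As in the classical notion, two interpretations that agree on $V$ are compared,
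and no definition is mentioned. Let $R_\CC$ be the behavior that has at $Y_V$
the profile $\{Y_V\}\cup(2^{Y_V}\setminus\tr(Y,C))$ for each positive situation
$(Y,C)$.

\begin{proposition}\label{prop-padoa}
The following are equivalent: (a) $Q$ is implicitly definable. (b) There is a
solution. (c) $R_\CC$ is a solution.
\end{proposition}
\begin{proof}
Assume (b) and let $(Y,C)$ be positive. The profile $T$ given by
(\ref{eq-trace}) contains $Y_V$ and is disjoint from every subset of
$\tr(Y,C)$. With (\ref{eq-trace}) this yields (a). Under (a), the profiles of
$R_\CC$ are the complements of the traces of positive situations. So
$Y'\in\AS(P\cup R_\CC\cup C')$ iff $(Y',C')$ is a situation whose trace is
included in that of a positive situation with the same $V$-part. By (a), this
holds iff $Y'\in\AS(P\cup Q\cup C')$. Thus (c) follows, and (c) implies (b).
\qed
\end{proof}

For strong equivalence, $R_\CC$ can have doubly exponentially many profiles at
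one interpretation, too many for a specification. We use a smaller behavior
$R_{\mathrm s}$. For each $Y$ and $B\in(P\cup Q)(Y)$ it has at $Y_V$ the profile
\begin{equation}\label{eq-strong}
T_B=\{X\subseteq Y_V\mid X\notin A_V\text{ or }X\in B_V\},
\end{equation}
where $A$ is the profile of $P$ at $Y$.

\begin{proposition}\label{prop-strong}
If there is a solution for strong equivalence, then $R_{\mathrm s}$ is one.
\end{proposition}
\begin{proof}
Let $R$ be a solution. By Proposition~\ref{prop-sem}(iii), the following hold
at each $Y$ where $P$ has a profile $A$.
\begin{enumerate}
\item[1.] Every $B\in(P\cup Q)(Y)$ includes $A\cap T\up$ for some
  $T\in R(Y_V)$.
\item[2.] Every $A\cap T\up$ with $T\in R(Y_V)$ includes a member of
  $(P\cup Q)(Y)$.
\end{enumerate}
Take $B$ and $T$ as in 1. A member of $T\cap A_V$ is the $V$-part of a member
of $A\cap T\up$ and so lies in $B_V$. We continue as follows, where
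\emph{minimal} refers to inclusion within $(P\cup Q)(Y)$.
\begin{enumerate}
\item[3.] $T\subseteq T_B$, hence $R_{\mathrm s}\sqsubseteq R$.
  \hfill By (\ref{eq-strong}).
\item[4.] $P\cup R_{\mathrm s}\sqsubseteq P\cup Q$. \hfill By 3 and 2.
\item[5.] If $B$ is minimal, then $B=A\cap T\up$. \hfill By 1 and 2.
\item[6.] If $B$ is minimal, then $T_B\cap A_V\subseteq B_V\subseteq T$.
  \hfill By (\ref{eq-strong}) and 5.
\item[7.] If $B$ is minimal, then $A\cap T_B\up\subseteq B$.
  \hfill By 6 and 5.
\item[8.] $P\cup Q\sqsubseteq P\cup R_{\mathrm s}$.
  \hfill By 7, since $(P\cup Q)(Y)$ is finite.
\end{enumerate}
Steps 4 and 8 give the claim. \qed
\end{proof}

\subsection{Effective Projective Definability with Hidden Predicates}

\begin{theorem}[Effective Projective Definability of Modules]\label{thm-beth}
Let $P,Q$ be modules over $U$ and let $V\subseteq U$. Assume one of the
following.
\begin{enumerate}
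\item[(i)] We are in the term setting and $\CC$ is given by a recursive
  enumeration.
\item[(ii)] We are in the finite setting, $\CC$-equivalence is strong or
  $I$-uniform equivalence, and each rule of $P$ has at most one positive head
  atom with a predicate outside $V$, as is the case if $P$ is normal.
\end{enumerate}
Then one can compute a module $R$ over $V$ such that, on every structure of the
setting on which $P$ is determined, the following are equivalent:
(a)~$Q$ is implicitly definable in $V$ within $P$.
(b)~There is a solution.
(c)~$P\cup R$ and $P\cup Q$ are $\CC$-equivalent.
In case (ii) the computation takes polynomial time.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop-padoa} and~\ref{prop-strong} it suffices to compute a
module with behavior $R_\CC$ or, for strong equivalence, $R_{\mathrm s}$.

(i) Enumerate the contexts $C\in\CC$ with the answer sets of $P\cup Q\cup C$,
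hidden atoms included. Each provides a positive situation and a witness for
$P$, from which the trace can be computed. All positive situations arise in
this way. Hence Theorem~\ref{thm-fagin}(ii) applies to $R_\CC$.

(ii) We give a specification of level~1 and polynomial size, and apply
Theorem~\ref{thm-fagin}(i). Now $Y$ and $X$ range over interpretations over
$V$. The tuple $W$ consists of an interpretation $\hat Y$ over $U$, a set $F$ of
facts, and sets $H,H'$ of hidden atoms of $P$ and $Q$. The formula $\alpha$
states $\hat Y_V=Y$ together with the following $\Pi^1_1$ condition.
\begin{itemize}
\item For $I$-uniform equivalence: $F$ is over $I$ and $\hat Y\cup H\cup H'$ is
  an answer set of $P\cup Q\cup F$.
\item For strong equivalence: $F=\emptyset$ and $H\cup H'$ is a witness for
  $P\cup Q$ at $\hat Y$.
\end{itemize}
In both cases $H$ and $H\cup H'$ are witnesses at $\hat Y$ for $P$ and
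$P\cup Q$. Let $A$ and $B$ be their profiles, and let $\nu(Y,W,X)$ say that no
member of $A$ includes $F$ and has $V$-part $X$. Then $\sigma=\nu$ specifies
$R_\CC$ in the first case, and $\sigma=(\nu\lor X\in B_V)$ specifies
$R_{\mathrm s}$ in the second. By (\ref{eq-profile}), $X\in B_V$ is
$\Sigma^1_1$. It remains to show that $\nu$ is $\Sigma^1_1$ as well.

Put $J=\hat Y\cup H$ and call an atom \emph{private} if its predicate is not in
$V$. Then $\nu$ fails iff there is a set $E$ of private atoms with
\begin{equation}\label{eq-ext}
F\subseteq X\cup E\subseteq J\quad\text{and}\quad X\cup E\models P^J.
\end{equation}
Evaluate the $V$-atoms in $P^J$ according to $X$ and drop the satisfied rules.
By the assumption on $P$, what remains are definite rules and constraints over
private atoms. Let $L$ be the least set that contains the private atoms of $F$
and is closed under these definite rules. If any $E$ satisfies (\ref{eq-ext}),
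then $L$ does. Therefore $\nu$ holds iff $F_V\not\subseteq X$, or some
$E\subseteq L$ contains an atom outside $J$ or includes the body of one of the
constraints.

In this statement we may replace $E\subseteq L$ by the existence of a strict
partial order $\prec$ such that each atom in $E$ is in $F$ or is the head of
one of the definite rules with a body of $\prec$-smaller atoms of $E$. Indeed,
such an $E$ is included in $L$ by finiteness, and $L$ has such an order. With
one relation variable for $\prec$ per pair of private predicates, we obtain a
$\Sigma^1_1$ formula. It can be written down from the non-ground rules of $P$
in polynomial time. \qed
\end{proof}

\begin{example}\label{ex-reach}
Let $a,b$ denote distinct elements, let $V=\{\f e,\f g\}$, and consider
\[\begin{array}{l@{\ }l@{\qquad}l@{\ }l}
P= & \f r(a)\la\f g. & Q= & \f g\la\f c(a).\\
   & \f r(y)\la\f r(x),\f e(x,y).\\
   & \f g\la\f r(x). & R= & \f t(a).\\
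   & \f c(y)\la\f c(x),\f e(x,y). & & \f t(y)\la\f t(x),\f e(x,y).\\
   & \la\f c(b). & & \f g\la\nt\f t(b).\\
   & \la\nt\f r(b),\nt\f c(a).
\end{array}\]
Only $\f t$ is hidden. So $R$ derives $\f g$ iff there is no $\f e$-path from
$a$ to $b$. It is a solution for uniform equivalence, as we see by adding facts
$F$ and distinguishing three cases.
\begin{itemize}
\item There is a path. Then $R$ contributes nothing, and $Q$ fires only if the
  constraint $\la\f c(b)$ is violated anyway.
\item There is no path and $\f c(a)$ is derived. Then $Q$ and $R$ both derive
  $\f g$.
\item There is no path and $\f c(a)$ is not derived. If $F$ contains an
  $\f r$-atom, $P$ derives $\f g$ itself. Otherwise the last constraint is
  violated with or without $\f g$.
\end{itemize}
\end{example}

\section{Limits of Synthesis}\label{sec-limits}

\subsection{The Need for Hidden Predicates and Disjunction}

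In the theorem of~\cite{hw}, plain inputs yield a plain result. This is
impossible for uniform equivalence.

\begin{proposition}
No plain module is a solution for uniform equivalence in
Example~\ref{ex-reach}, either in the term setting or on all finite structures
with $a\neq b$.
\end{proposition}
\begin{proof}
Suppose $R'$ is one. With the fact $\f c(a)$, the set
$\{\f c(a),\f g,\f r(a)\}$ is an answer set of $P\cup Q$, and its trace is
$\{\emptyset\}$. By (\ref{eq-trace}), some ground instance $\rho$ of a rule of
$R'$ has a reduct with respect to $\{\f g\}$ that is violated by $\emptyset$. In
a large enough universe, choose $d\neq a,b$ that is not an argument of an atom
of $\rho$, and put $E=\{\f e(a,d),\f e(d,b)\}$. Then $E$ violates the reduct of
$\rho$ with respect to $E\cup\{\f g\}$.

Let $Y=E\cup\{\f g,\f r(a),\f r(d),\f r(b)\}$. This is an answer set of
$P\cup Q\cup E\cup\{\f g\}$, so $R'$ has a profile at $E\cup\{\f g\}$. That
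profile omits $E$, and $\tr(Y,E)=\{E\}$. Hence $Y\in\AS(P\cup R'\cup E)$. But
$P\cup Q\cup E$ has no answer set. \qed
\end{proof}

Normal programs lack the Beth property even if hidden predicates are allowed.
Let $\A_n$ have universe $\{1,\ldots,n\}$, the built-ins $<$ and $\f{next}$
(successor), and the constants $1$ and $k=\lfloor n^{1/4}\rfloor\ge3$.

\begin{theorem}[Necessity of Disjunction]
There are normal determined modules $P,Q$ and a vocabulary $V$ such that, for
strong equivalence, each $\A_n$ has a plain ground Horn program as solution,
but no normal module is a solution on all $\A_n$.
\end{theorem}
\begin{proof}
Let $V=\{\f e,\f g\}$, hide only $\f h$, and take
\[\begin{array}{l@{\ }l}
P= & \{\f m\}.\quad\{\f q(x,i)\}.\quad\la\nt\f q(x,1).\quad\la\f q(x,k).\quad
     \la\f e(x,y),x\not<y.\\
   & \f s(x)\la\f m,\f e(x,y).\quad \f s(y)\la\f m,\f e(x,y).\\
   & \f e(x,y)\la\f m,\f s(x),\f s(y),x<y.\\
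   & \f g\la\nt\f m,\f e(x,y),\f{next}(i,j),\f q(x,i),\f q(y,i),
     \nt\f q(x,j),\nt\f q(y,j).\\[2pt]
Q= & \f h(x,1)\la\f s(x).\quad
     \f h(y,j)\la\f h(x,i),x<y,\f s(y),\f{next}(i,j).\\
   & \f g\la\f m,\f h(x,k).
\end{array}\]
Read the $\f e$-atoms as an undirected graph, and let $X$ belong to the profile
of $P$ at $Y$. If $\f m\in Y$, the graph of $X$ is the clique on its
$\f s$-elements, and $Q$ demands $\f g\in X$ iff there are at least $k$ of them.
If $\f m\notin Y$, then $Q$ demands nothing. In that case each vertex $x$ has a
color $i<k$ with $\f q(x,i)$ true and $\f q(x,i+1)$ false, and $P$ derives
$\f g$ from a monochromatic edge, hence from any $k$-clique. So the rules
$\f g\la K$, for all edge sets $K$ of $k$-cliques, form a solution.

Let the normal module $R$ be a solution, and let $Y^*$ consist of $\f g$ and
all edges. Extend $Y^*$ to a model of $P$ containing $\f m$ and all
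$\f s$-atoms. Applying $P\cup Q\sqsubseteq P\cup R$ there gives
$T\in R(Y^*)$ that contains no $k$-clique $K$. For a coloring $\chi$ with $k-1$
colors, let $G_\chi$ be the set of all bichromatic edges. Applying
$P\cup R\sqsubseteq P\cup Q$ at $Y^*\cup\{\f q(x,i)\mid i\le\chi(x)\}$ shows
$G_\chi\in T$.

Let $H$ be a witness with profile $T$. For $X\subseteq Y^*$ let $\cl(X)$ be the
$V$-part of the closure of $X$ under the definite rules of $R^{Y^*\cup H}$. This
closure lies within the model $Y^*\cup H$, so it satisfies the constraints of
the reduct. Hence $X\in T$ iff $\cl(X)=X$. Iterating the rules computes $\cl$
with a monotone circuit of size polynomial in $n$. So the following property of
a graph $G$ also has such a circuit:
\[\f g\in\cl(G),\quad\text{or}\quad uv\in\cl(G-v)\text{ for some vertices }
u\neq v.\]
Here $uv$ is the edge between $u$ and $v$, and $G-v$ is $G$ without the edges
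at $v$.

A $k$-clique $K$ has the property, since $\cl(K)$ contains $\f g$ or an edge
with an endpoint $v$ outside the clique. Now let $G\subseteq G_\chi$. Then
$\cl(G)\subseteq G_\chi$ omits $\f g$. Recoloring $v$ with the color of $u$
gives $\chi'$ with $\cl(G-v)\subseteq G_{\chi'}$ and $uv\notin G_{\chi'}$. So
no $(k-1)$-colorable graph has the property. For large $n$ this contradicts
the monotone circuit bound. \qed
\end{proof}

\subsection{Arbitrary Backgrounds with Function Symbols}

\begin{theorem}[Necessity of Determinedness]
In the term setting there are modules $P,Q$ and a vocabulary $V$ with a
solution for strong equivalence, such that no module is a solution even for
ordinary equivalence.
\end{theorem}
\begin{proof}
Let $E_0,E_1$ be disjoint recursively enumerable sets of terms that no decidable
set separates. Let $V=\{\f a_0,\f a_1,\f n\}$ and $U=V\cup\{\f m_0,\f m_1\}$.
Put $Y_t=\{\f a_0,\f a_1,\f n(t)\}$ and $X^i_t=Y_t\setminus\{\f a_i\}$. By
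Theorem~\ref{thm-fagin}(ii) there is a module $P$ with exactly these profiles,
for $i=0,1$: the profile $\{Y_t,X^i_t\}$ at $Y_t$ for every $t$, and
$\{Y_t\cup\{\f m_i\},X^i_t\cup\{\f m_i\}\}$ at $Y_t\cup\{\f m_i\}$ for
$t\in E_i$. Let $Q$ consist of the two rules
$\f a_i\la\nt\f m_0,\nt\f m_1$.

Then $P\cup Q$ has the single profile $\{Y_t\}$ at each $Y_t$ and agrees with
$P$ elsewhere. We get a solution for strong equivalence by taking at $Y_t$ the
profile $\{Y_t,X^1_t\}$ if $t\in E_1$, and $\{Y_t,X^0_t\}$ otherwise.

Let $R$ be a solution for ordinary equivalence. Since $Y_t\in\AS(P\cup R)$, some
profile in $R(Y_t)$ omits some $X^i_t$. Whenever this happens we have
$t\notin E_i$, because $Y_t\cup\{\f m_i\}\notin\AS(P\cup R)$. If $R$ were a
module, enumerating its profiles would compute from each $t$ an $i$ with
$t\notin E_i$, and thus separate $E_0$ and $E_1$. \qed
\end{proof}

\subsection{The Beth Closure on Finite Structures}

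We now regard a behavior as given on all finite structures at once. A
\emph{language} is a class of such behaviors that contains those of modules
and is closed under composition, hiding and strong equivalence. Modules, taken
up to strong equivalence, form the least language $\LL_{\mathrm{ASP}}$.
Specifications of arbitrary level likewise form a language $\LL_{\mathrm{SO}}$.

Fix one of strong, uniform and ordinary equivalence. A language has the
\emph{Beth property} if, for all its members $P,Q$ and all $V$, it contains a
solution whenever a solution exists on each finite structure.

\begin{theorem}[Beth Closure]\label{thm-closure}
$\LL_{\mathrm{SO}}$ is the least language with the Beth property.
\end{theorem}
\begin{proof}
\emph{$\LL_{\mathrm{SO}}$ has the property.} Call a profile $T$ over $V$
\emph{sound} if the behavior $R_T$ with this profile only satisfies
$\AS(P\cup R_T\cup C)\subseteq\AS(P\cup Q\cup C)$ for all $C\in\CC$. A behavior
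satisfies this inclusion iff all its profiles are sound. Enlarging a profile at
a given interpretation preserves soundness.

Consider triples $(Y,A,K)$ with $A\in P(Y)$ and $K$ as follows. For
$I$-uniform equivalence, $K=\{X\mid F\subseteq X\subseteq Y\}$ with
$F\subseteq Y_I$. For strong equivalence, $K=(2^Y\setminus B)\cup\{Y\}$ with
$B\in(P\cup Q)(Y)$. Let $R^*$ have at $Y_V$ those sets
\[T(Y,A,K)=2^{Y_V}\setminus\{X_V\mid X\in A\cap K,\ X\neq Y\}\]
that contain $Y_V$ and are sound. These triples are named by tuples of
relations. Soundness is expressed by quantifying over interpretations, facts
and names of profiles; for strong equivalence it is
$P\cup R_T\sqsubseteq P\cup Q$. So $R^*\in\LL_{\mathrm{SO}}$.

Let $R$ be a solution on some structure. Suppose $Y\in\AS(P\cup Q\cup C)$ for
a $C\in\CC$ whose profile $K$ at $Y$ has the above form. Then
$A\cap K\cap T\up=\{Y\}$ for some $A\in P(Y)$ and $T\in R(Y_V)$. Hence
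$T\subseteq T(Y,A,K)$, so the latter set is a profile of $R^*$, and
$Y\in\AS(P\cup R^*\cup C)$. For facts this is the missing inclusion. For strong
equivalence it shows that each $B$ includes a profile of $P\cup R^*$, which
suffices by Proposition~\ref{prop-sem}(iii).

\emph{The Beth property yields complements.} Let $\LL$ have the property and
contain all specifications of level $k\ge1$. For a $\Sigma^1_k$ formula
$\varphi(Y,X)$ over any vocabulary $V$, let $N_\varphi$ have at each $Y$ the
single profile $\{Y\}\cup\{X\subsetneq Y\mid\lnot\varphi(Y,X)\}$. We claim
$N_\varphi\in\LL$.

Let $U$ consist of $V$, a copy of $V$ and an atom $\f m$. For $Y$ over $U$, let
$G$ be the interpretation over $V$ that is stored in the copy. For
$X\subseteq Y_V$ put $\tilde X=X\cup(Y\setminus Y_V)$. Define $P$ to have at $Y$
the single profile
\[\begin{array}{l@{\quad}l}
\{Y\}\cup\{\tilde X\mid X\subsetneq Y_V,\ \varphi(Y_V,X)\} &
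  \text{if }\f m\notin Y,\\
\{Y,\tilde G\} & \text{if }\f m\in Y\text{ and }G\subsetneq Y_V,
\end{array}\]
and none otherwise. Let $Q$ always have the profile $2^Y$, and also $\{Y\}$ if
$\f m\notin Y$ or $\varphi(Y_V,G)$. Both have level $k$; for $Q$, put a flag
and the leading existential variables of $\varphi$ into $W$.

Where $P$ has a profile $A$, both $P\cup Q$ and $P\cup N_\varphi$ have the least
profile $\{Y\}$ if $\f m\notin Y$ or $\varphi(Y_V,G)$, and $A$ otherwise. So
$N_\varphi$ is a solution for strong equivalence. Hence $\LL$ contains a
solution $R$ for the fixed equivalence, and $\AS(P\cup R)=\AS(P\cup Q)$. The
case $\f m\notin Y$ shows that some profile in $R(Y_V)$ is included in that of
$N_\varphi$. The case $\f m\in Y$ shows that every profile in $R(Y_V)$ contains
every $G\subsetneq Y_V$ with $\lnot\varphi(Y_V,G)$. So $R$ is strongly
equivalent to $N_\varphi$, which proves the claim.

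\emph{Complements yield the next level.} For a specification of level $k+1$
over $V$, write $\beta$ as $\exists Z\,\theta(Y,W,X,Z)$ with
$\theta\in\Pi^1_k$. Over the vocabulary $V\cup W\cup Z\cup\{\f{sat}\}$, let
$\varphi(Y,X)$ be the negation of
\[\f{sat}\notin X\;\land\;X_W=Y_W\;\land\;\theta(Y_V,Y_W,X_V,X_Z).\]
Compose $N_\varphi$ with the constraints $\la\nt\f{sat}$ and
$\la\nt z(\bar x)$ for $z\in Z$. At each $Y$ satisfying them, the members of the
profile other than $Y$ have as $V$-parts exactly the $X'$ with
$\beta(Y_V,Y_W,X')$. By (\ref{eq-beta}), hiding all predicates outside $V$ gives
the specified behavior. Every language contains level~1 by
Theorem~\ref{thm-fagin}(i), so $\LL_{\mathrm{SO}}\subseteq\LL$ by induction.
\qed
\end{proof}

\begin{theorem}[The Beth Property as a Collapse]
For each of strong, uniform and ordinary equivalence the following are
equivalent:
(a)~$\LL_{\mathrm{ASP}}$ has the Beth property.
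(b)~It has the Beth property for plain $P$ and normal $Q$.
(c)~$\mathrm{coNP}\subseteq\mathrm{NP/poly}$ and $\Sigma^p_2=\Pi^p_2$.
\end{theorem}
\begin{proof}
Assume (c). By induction on its levels, the polynomial hierarchy is included in
$\mathrm{NP/poly}$. So, for any specification, $\sigma$ is decided by an NP
machine with polynomial advice. Extend $W$ by a linear order and by relations
that encode an advice string. Let $\sigma'$ say that the machine accepts with
this advice, the input being encoded along the order. Then $\sigma'$ is
$\Sigma^1_1$. Let $\alpha'$ say that $\alpha$ holds, that the order is linear
and that $\forall X(\sigma\leftrightarrow\sigma')$. By (c), $\alpha'$ is
equivalent to a $\Sigma^1_2$ formula. Moving its existential variables into $W$
gives a specification of level~1 with the same profiles. Thus
$\LL_{\mathrm{ASP}}=\LL_{\mathrm{SO}}$, and Theorem~\ref{thm-closure} gives (a),
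which implies (b).

Assume (b). Let $V=\{\f e,\f g\}$, hide $\f{bad}$ and the $\f h_i$, and take,
for $i=1,2,3$,
\[\begin{array}{l@{\ }l}
P= & \{\f m\}.\quad\{\f d(x,y)\}.\quad\la\nt\f g.\quad\f e(x,y)\la\f g.\quad
     \f c_i(x)\la\f g.\\
   & \f c_1(x);\f c_2(x);\f c_3(x).\quad
     \f g\la\nt\f m,\f e(x,y),\f c_i(x),\f c_i(y).\\
   & \f e(x,y)\la\f m,\f d(x,y).\quad\f g\la\f m,\f e(x,y),\nt\f d(x,y).\\[2pt]
Q= & \f g\la\nt\f m.\quad\f g\la\nt\f{bad}.\quad\{\f h_i(x)\}.\\
   & \f{bad}\la\nt\f h_1(x),\nt\f h_2(x),\nt\f h_3(x).\quad
     \f{bad}\la\f d(x,y),\f h_i(x),\f h_i(y).
\end{array}\]
Call a set of $\f e$-atoms a graph. Every model $Y$ of $P$ has the same
$V$-part $Y^*$, consisting of $\f g$ and all $\f e$-atoms. If $\f m\notin Y$,
then $\tr(Y,\emptyset)$ is the set of 3-colorable graphs. If $\f m\in Y$, its
only member is the graph stored in $\f d$. The least profile of $P\cup Q$ at
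$Y$ is $\{Y\}$ if $\f m\notin Y$ or the stored graph is 3-colorable. Otherwise
it is the profile of $P$. So the single profile consisting of $Y^*$ and all
graphs that are not 3-colorable is a solution for strong equivalence.

By (b), some module $R$ is a solution, in particular for ordinary equivalence.
By (\ref{eq-trace}), each profile $S_H$ of $R$ at $Y^*$ contains all graphs that
are not 3-colorable, and one of them contains no other graph. Given $H$,
membership in $S_H$ is in NP. Using the right $H$ as advice gives
$\mathrm{coNP}\subseteq\mathrm{NP/poly}$.

Finally let $L\in\Pi^p_2$. There are polynomial-time computable graphs
$G_{w,u}$, on a vertex set depending only on $w$, such that $w\in L$ iff
$G_{w,u}$ is 3-colorable for all $u$ of a given polynomial length. This holds
iff there is a witness $H$ at $Y^*$ with $G_{w,u}\notin S_H$ for all these $u$.
Being a witness is in coNP, so $L\in\Sigma^p_2$. \qed
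\end{proof}

\section{Conclusion}\label{sec-concl}

We have extended projective Beth definability for answer set programs to
uniform equivalence and hidden predicates, and identified its limits. The
closest work is that of Heuer and Wernhard~\cite{hw}, from which we took the
synthesis problem. In the case that it covers, their theorem gives more than
ours, namely a plain result and a first-order criterion for existence.
Interpolation for equilibrium logic was studied in~\cite{gpv}. Recently
Wernhard~\cite{w1,w2} gave constructions of Craig-Lyndon and uniform
interpolants for the propositional logic of here-and-there. Work on
forgetting~\cite{gkl,forks} asks when hidden atoms can be removed, while we use
them to express definitions.

Eiter, Gottlob and Mannila~\cite{egm} showed that disjunctive programs express
the $\Sigma^p_2$ queries; see also~\cite{zz}. Such results compare a program with
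a query on its input. Theorem~\ref{thm-fagin} also fixes the interaction with
all other rules. Translations that preserve this interaction were known for
particular constructs, such as nested expressions~\cite{psstw}, standard
recursive aggregates~\cite{afg} and generalized atoms in disjunctive normal
form~\cite{af}. In~\cite{afg} saturation is already applied to visible atoms.

Our canonical solutions guess a full interpretation behind the visible one.
This idea is familiar from rewritings of queries over database
views~\cite{nsv}. The additional difficulty here is that $P$ and $R$ may depend
on each other recursively. Links between interpolation, definability and
complexity classes go back to Mundici~\cite{mundici} and
Kolaitis~\cite{kolaitis}, and least extensions of a logic with interpolation are
studied in~\cite{tcc}. The clique--coloring pair is the standard source of lower
bounds for monotone interpolation~\cite{kraj}, and monotone circuits were used
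to limit decompositions of global constraints in~\cite{bknw}.

Several questions remain. Our results do not cover infinite answer sets, and we
have not implemented the constructions. In the finite setting the synthesized
program needs a predicate for the universe. In the term setting it simulates a
machine and has no finite grounding. It would be useful to know for which
classes of programs the result can be kept small and finitely groundable, and
for which the remaining verification problem is decidable.

\end{document}
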